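\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\title{On the stability of linear sets of pseudoregulus type in $\PG(1,q^t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqt}{\F_{q^t}}
\newcommand{\Lb}{{\mathbb L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hs}{{\hat\sigma}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a projection onto a line of a $q$-order canonical subgeometry of $\PG(t-1,q^t)$.
Csajb\'ok and Zanella described, for $q>2$, the centers for which $L$ is of pseudoregulus type.
It is shown here that their description applies, for every $q$, as soon as $L$ shares more than
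$2(q^{t-1}-1)/(q-1)$ points with a linear set of pseudoregulus type, that is, about a fraction
$2/q$ of its points. For $q\ge8$ and $t=5$ or $t\ge7$ the best possible threshold is determined
exactly. The characterization is also extended to smaller ranks, and an asymptotically sharp
bound is proved for the intersection of two linear sets of arbitrary ranks on a line.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power, $\theta_s=(q^{s+1}-1)/(q-1)$, $\K$ is an algebraic closure of
$\Fq$, and $N$ and $\Tr$ are the norm and the trace of $\Fqt$ over $\Fq$.
A $k$-dimensional $\Fq$-subspace $U$ of $\Fqt^2$ defines the \emph{linear set of rank $k$}
\[
L_U=\{\la v\ra_{q^t}\mid v\in U,\ v\ne0\}\subseteq\PG(1,q^t).
\]
The \emph{weight} of a point $\la v\ra_{q^t}$ is $\dim_{\Fq}(U\cap\la v\ra_{q^t})$.
One has $|L_U|\le\theta_{k-1}$, and in case of equality $L_U$ is \emph{scattered}.
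The point $\la(1,y)\ra_{q^t}$ will be identified with $y$.

The linear sets \emph{of pseudoregulus type} are the images under projectivities of
\[
\Lb_0=\{y\in\Fqt\mid N(y)=1\},
\]
and their \emph{transversal points} are the images of $\la(1,0)\ra_{q^t}$ and
$\la(0,1)\ra_{q^t}$. For $0\le h<t$ and $N(c)=1$ let
\[
S_{h,c}=\{(x,cx^{q^h})\mid x\in\Fqt\}.
\]
This subspace defines a subset of $\Lb_0$ of size $(q^t-1)/(q^d-1)$, where $d=\gcd(h,t)$.
The subset is $\Lb_0$ if $d=1$, and has at most $\theta_{t-2}$ points otherwise.

Let $\Sigma=\PG(k-1,q)\subset\PG(k-1,q^t)$, and let $\mathcal G$ be the cyclic group of order
$t$ of the collineations fixing $\Sigma$ pointwise. Let $\Gamma$ be a $(k-3)$-subspace disjoint
from $\Sigma$ and from a line $\ell$. The projection $p_{\Gamma,\ell}(\Sigma)$ of $\Sigma$ from
$\Gamma$ onto $\ell$ is a linear set of rank $k$, and every linear set of rank $k$ spanning
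$\ell$ is such a projection \cite{LuPo}. The starting point of this paper is the following result.

\begin{theorem}[{\cite[Theorem 2.3]{CsZa}}]\label{t:CZ}
Let $k=t\ge3$, $q>2$ and $L=p_{\Gamma,\ell}(\Sigma)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $L$ is of pseudoregulus type.
\item $\dim(\Gamma\cap\Gamma^\hs)=t-4$ for some generator $\hs$ of $\mathcal G$, and no
hyperplane of $\Sigma$ spans a subspace containing $\Gamma$.
\item $\Gamma=\la P,P^\hs,\ldots,P^{\hs^{t-3}}\ra$ for some generator $\hs$ of $\mathcal G$ and
some point $P$ whose $\mathcal G$-orbit spans $\PG(t-1,q^t)$.
\end{enumerate}
\end{theorem}

Its proof rests on the theorem of Carlitz and McConnel \cite{Ca,MC}. For $q=2$ the same role can
be played by Payne's classification of translation ovals \cite{Pa}. The centers of other
scattered linear sets were characterized in \cite{ZaZu,GGLT}. The subspaces of dimension $t$
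defining a given linear set were studied in \cite{CMP} and completely characterized by Pepe
\cite{Pe}. In these results the whole projection is prescribed. Similarly, in the extensions
\cite{Yip,XY} of the Carlitz--McConnel theorem all directions are subject to a condition.
The aim of this paper is to find how small a part of $L$ already forces (i)--(iii).

This is an instance of the intersection problem for linear sets. Lavrauw and Van de Voorde
\cite{LaVa} proved that a $q$-order subline not contained in a linear set of rank $m$ meets it in
at most $m$ points. They also proved that for $q>3$ two distinct linear sets of rank three share
at most $2q+2$ points if $q$ is odd, and at most $2q+3$ if $q$ is even. For rank three in
$\PG(1,q^3)$, the bound $2q+2$ is in \cite{FeSt}, and the possible intersection sizes were
recently studied in \cite{BHJ}. For rank $t$, conditions for a non-empty intersection are given
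in \cite{ZiZu}.

In Section \ref{s:bezout} it is proved that if $L$ and $L'$ have ranks $2\le k\le m$, then
\[
L\subseteq L'\quad\mbox{or}\quad|L\cap L'|\le(m-k+2)\theta_{k-2}
\]
(Theorem \ref{t:bezout}). The factor $m-k+2$ cannot be lowered.

Section \ref{s:center} contains the strengthening of Theorem \ref{t:CZ}: for every $q$,
conditions (i)--(iii) are equivalent to $L$ having more than $2\theta_{t-2}$ points in some
linear set of pseudoregulus type (Theorem \ref{t:main}). This is deduced from a result valid for
all ranks $k\ge3$ with $q>t-k+2$, as well as for $k=t$ (Theorem \ref{t:rank}).

Section \ref{s:exact} deals with the optimal threshold. Define
\[
\kappa(\beta)=|\{\la x\ra_q\mid x\in\Fqt^*,\ \Tr(x)=\Tr(\beta/x)=0\}|,\qquad
\kappa_{q,t}=\min_{\beta\in\Fqt^*}\kappa(\beta).
\]
For $q\ge8$ and $t=5$ or $t\ge7$, the least number which can replace $2\theta_{t-2}$ is
\[
2\theta_{t-2}-\kappa_{q,t}=2q^{t-2}+\theta_{t-3}+O(q^{t/2-1}),
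\]
where the implied constant is absolute (Theorem \ref{t:exact}). For the remaining pairs with
$t\ge4$, that is, for $q\le7$ or $t\in\{4,6\}$, the exact value is not determined here. It is only
shown to lie between $2\theta_{t-2}-\kappa_{q,t}$ and $2\theta_{t-2}$.

\section{Intersection of two linear sets}\label{s:bezout}

For a linear form $c$ in $k$ variables over $\Fqt$, let $c_j$ be obtained by raising its
coefficients to the power $q^j$, with $j$ taken modulo $t$. Thus $c_j(u)=c(u)^{q^j}$ for
$u\in\Fq^k$. Suppose that $c:\Fq^k\to\Fqt$ has rank $r$ over $\Fq$. By the non-singularity of Moore
matrices, $c_0,\ldots,c_{r-1}$ form a basis of the $\K$-span of all $c_j$, and this span is the
space of forms vanishing on $\ker c$.

Any $k$-dimensional $U$ can be written as
\[
U=\{(a(u),b(u))\mid u\in\Fq^k\}
\]
with linear forms $a,b$. Since $\ker a\cap\ker b=0$, the forms $a_j,b_j$ span all linear forms on
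$\K^k$. If $L_U=p_{\Gamma,\ell}(\Sigma)$, one can take for $a=b=0$ the equations of $\Gamma$ which
induce the chosen coordinates on $\ell$.

For a polynomial $F$ in $Y_0,Y_1,\ldots$ write $F[y]=F(y,y^q,y^{q^2},\ldots)$. Uniqueness of
base $q$ expansions gives the following.

\begin{lemma}\label{l:sub}
If $0\ne F\in\K[Y_0,\ldots,Y_s]$ has degree at most $\delta<q$ in each variable, then $F[y]$ is a
non-zero polynomial in $y$ of degree at most $\delta\theta_s$.\qed
\end{lemma}

Regarding linear forms as rows, define
\begin{equation}\label{e:Delta}
\Delta_U(Y_0,\ldots,Y_{k-1})=\det(b_j-Y_ja_j)_{0\le j<k}.
\end{equation}
An element $y\in\Fqt$ lies in $L_U$ if and only if $b-ya$ has rank less than $k$, that is, if and
only if $\Delta_U[y]=0$. Determinants of this kind are a standard tool for linear sets; see for
instance \cite{Pe}. Below, $v^q$ denotes the coordinatewise power of a vector $v$.

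\begin{proposition}\label{p:key}
Let $\dim U=k$, $2\le k\le m\le t$, and $\delta=m-k+2$. Assume $\delta<q$ or $m=k$.
Let $F$ be a multilinear form on $(\K^2)^m$ such that $F(v,v^q,\ldots,v^{q^{m-1}})=0$ for more than
$\delta\theta_{k-2}$ points $\la v\ra_{q^t}$ of $L_U$. Then
\begin{equation}\label{e:ident}
F\bigl((a_0,b_0),\ldots,(a_{m-1},b_{m-1})\bigr)=0
\end{equation}
identically on $\K^k$.
\end{proposition}

\begin{proof}
The statement is preserved by a change of coordinates in $\Fqt^2$, provided its $j$-th conjugate is
applied to the $j$-th argument of $F$. As $L_U$ is not the whole line, one may assume
$\la(0,1)\ra_{q^t}\notin L_U$. Then $a$ has rank $k$.

Suppose first $\delta<q$. Let $u(Y)$ be the vector of signed maximal minors of the matrix with
rows $b_j-Y_ja_j$, $0\le j\le k-2$. Put $A_j=a_j(u(Y))$ and $B_j=b_j(u(Y))$ for all $j$. These are
polynomials of degree at most one in each of $Y_0,\ldots,Y_{k-2}$, and $B_j=Y_jA_j$ for $j\le k-2$.

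Take $y=b(w)/a(w)\in L_U$, with $0\ne w\in\Fq^k$. If $y$ has weight one, then $b-ya$ has rank
$k-1$ and $u[y]$ is a non-zero multiple of $w$. Otherwise $u[y]=0$. In both cases
\begin{equation}\label{e:AB}
B_j[y]=y^{q^j}A_j[y]\quad\mbox{for all }j.
\end{equation}
Some point has weight one, for otherwise $|L_U|\le\theta_{k-1}/(q+1)\le\theta_{k-2}$.
Hence no $A_j$ is the zero polynomial. Since $Y_j=B_j/A_j$ for $j\le k-2$, the rational map
$Y\mapsto\la u(Y)\ra$ from $\K^{k-1}$ to $\PG(k-1,\K)$ is generically injective, hence dominant.

The polynomial
\[
F\bigl((1,Y_0),\ldots,(1,Y_{k-2}),(A_{k-1},B_{k-1}),\ldots,(A_{m-1},B_{m-1})\bigr)
\]
has degree at most $1+(m-k+1)=\delta$ in each variable. By \eqref{e:AB}, after the substitution
$Y_j=y^{q^j}$ it has more than $\delta\theta_{k-2}$ roots. So it is zero by Lemma \ref{l:sub}.
Multiplying by $A_0\cdots A_{k-2}$ shows that \eqref{e:ident} holds at $u(Y)$, and therefore
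identically.

The remaining case is $m=k$, $q=2$. Let $f=F((1,Y_0),\ldots,(1,Y_{k-1}))$. Then $f[y]$ and
$\Delta_U[y]$ have at least $2\theta_{k-2}+1=\theta_{k-1}$ common roots. The first has degree at
most $\theta_{k-1}$ and the second has degree exactly $\theta_{k-1}$. By Lemma \ref{l:sub}, $f$ is a
scalar multiple of $\Delta_U$. Finally, $\Delta_U$ vanishes for $Y_j=b_j(u)/a_j(u)$, because all
rows in \eqref{e:Delta} then vanish at $u$.
\end{proof}

\begin{theorem}\label{t:bezout}
Let $L$ and $L'$ be $\Fq$-linear sets of $\PG(1,q^t)$ of ranks $k$ and $m$, where $2\le k\le m$.
If $L\not\subseteq L'$, then
\[
|L\cap L'|\le(m-k+2)\theta_{k-2}.
\]
In particular, two distinct linear sets of rank $k$ share at most $2\theta_{k-2}$ points.
\end{theorem}

\begin{proof}
One has $m\le t$, since otherwise $L'$ is the whole line. If $m-k+2\ge q$, the bound follows from
$|L\cap L'|\le\theta_{k-1}-1=q\theta_{k-2}$. Otherwise let $L'$ be given by forms $a',b'$ in $m$
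variables, and put
\[
F((x_0,z_0),\ldots,(x_{m-1},z_{m-1}))=\det(x_jb'_j-z_ja'_j)_{0\le j<m}.
\]
Then $F(v,v^q,\ldots,v^{q^{m-1}})=0$ exactly when $\la v\ra_{q^t}\in L'$. If the bound failed,
\eqref{e:ident} would hold. Evaluating it on $\Fq^k$ would give $L\subseteq L'$.
\end{proof}

\begin{remark}\rm
For fixed $3\le k\le m\le t$ the bound is asymptotically sharp as $q\to\infty$. Let $s=m-k+2\le q$,
let $\Fqt=\Fq(\alpha)$, and take distinct $\lambda_1,\ldots,\lambda_s\in\Fq$. With $c,c_i\in\Fq$
and $g,r\in\Fq[X]$, put
\[
U=\{(c,g(\alpha))\mid\deg g\le k-2\},\qquad
W=\Bigl\{\Bigl(\sum_{i=1}^s\frac{c_i}{\alpha-\lambda_i},r(\alpha)\Bigr)\Bigm|\deg r\le k-3\Bigr\}.
\]
These have dimensions $k$ and $m$. If $g(\lambda_i)=0$, then $(1,g(\alpha))/(\alpha-\lambda_i)\in W$.
Hence
\[
|L_U\cap L_W|\ge sq^{k-2}-\binom s2q^{k-3}.
\]
However, $1\in L_U\setminus L_W$. Indeed, clearing denominators in
$\sum c_i/(\alpha-\lambda_i)=r(\alpha)$ gives an equation of degree less than $t$ for $\alpha$,
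which forces all $c_i$ and $r$ to vanish.
\end{remark}

\section{Characterization of the projecting configurations}\label{s:center}

From now on $L=p_{\Gamma,\ell}(\Sigma)=L_U$, and $\Lb$ is a linear set of pseudoregulus type on
$\ell$. Coordinates on $\ell$ are chosen so that $\Lb=\Lb_0$. Then $a=0$ and $b=0$ are the
hyperplanes joining $\Gamma$ to the transversal points. Put
\[
\Phi=b_0b_1\cdots b_{t-1}-a_0a_1\cdots a_{t-1}.
\]

\begin{theorem}\label{t:rank}
Let $3\le k\le t$, and assume $q>t-k+2$ or $k=t$. If
\[
|L\cap\Lb|>(t-k+2)\theta_{k-2},
\]
then $U\subseteq S_{h,c}$ for some $h,c$. In particular $L\subseteq\Lb$, and
$\Gamma=H\cap H^\tau$ for some $\tau\in\mathcal G$, where $H$ and $H^\tau$ are the hyperplanes
joining $\Gamma$ to the transversal points of $\Lb$.
\end{theorem}

\begin{proof}
Proposition \ref{p:key}, with $m=t$ and $F=z_0\cdots z_{t-1}-x_0\cdots x_{t-1}$, gives $\Phi=0$.
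By unique factorization $b=ca_h$ for some $h$ and some $c\in\Fqt^*$. Then
$\Phi=(N(c)-1)a_0\cdots a_{t-1}$, so $N(c)=1$.
\end{proof}

For $q\ge t$ and $L\subseteq\Lb$, the inclusion $U\subseteq S_{h,c}$ is due to Lavrauw, Sheekey and
Zanella \cite[Corollary 10]{LSZ}. For a scattered $L\subseteq\Lb$, Theorem \ref{t:rank} gives it
whenever $q>t-k+2$.

\begin{theorem}\label{t:main}
Let $k=t\ge3$ and let $q$ be any prime power. Then conditions (i), (ii), (iii) of
Theorem \ref{t:CZ} are equivalent to each other and to the following one.
\begin{enumerate}
\item[(o)] $|L\cap\Lb|>2\theta_{t-2}$ for some linear set $\Lb$ of pseudoregulus type on $\ell$.
\end{enumerate}
Moreover, any $\Lb$ as in (o) coincides with $L$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (o). This is clear, since $\theta_{t-1}>2\theta_{t-2}$.

(o) $\Rightarrow$ (ii), (iii). By Theorem \ref{t:rank}, $U=S_{h,c}$. As $|L|>\theta_{t-2}$, one has
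$\gcd(h,t)=1$ and $L=\Lb$. The form $a$ has rank $t$, so $a_0,\ldots,a_{t-1}$ is a basis. Let
$e_0,\ldots,e_{t-1}$ be the dual basis. The generator $\hs$ induced by $x\mapsto x^{q^h}$ maps
$\la e_j\ra$ to $\la e_{j+h}\ra$, and $\Gamma=\la e_{2h},e_{3h},\ldots,e_{(t-1)h}\ra$. This gives
(iii) and $\dim(\Gamma\cap\Gamma^\hs)=t-4$. A hyperplane defined over $\Fq$ and containing $\Gamma$
would contain every $\la e_j\ra$, which is impossible.

(ii) or (iii) $\Rightarrow$ (i). The argument is essentially that of \cite{CsZa}. In case (ii) put
$H^\hs=\la\Gamma,\Gamma^\hs\ra$. In case (iii) put $H^\hs=\la\Gamma,P^{\hs^{t-2}}\ra$. In both cases
$H\ne H^\hs$ and $\Gamma=H\cap H^\hs$. So, for suitable coordinates on $\ell$, one has $b=a_h$ with
$\gcd(h,t)=1$. Then $U=S_{h,1}$.
\end{proof}

\section{The exact threshold}\label{s:exact}

In this section $k=t\ge4$. Put $n=t-2$, $\theta=\theta_{t-3}$ and $Z=L\cap\Lb_0$. Note that
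$q^n=(q-1)\theta+1$. The following two theorems will be proved.

\begin{theorem}\label{t:structure}
Let $q\ge8$ and $t\ge5$. If
\begin{equation}\label{e:large}
|L\cap\Lb|>\tfrac32(q+2)\theta_{t-3}+1,
\end{equation}
then $\dim(U\cap S_{h,c})\ge t-1$ for some $h,c$ with $\gcd(h,t)\le2$. In particular, a hyperplane
of $\Sigma$ is projected into $\Lb$.
\end{theorem}

\begin{theorem}\label{t:exact}
Let $q\ge8$, and let $t=5$ or $t\ge7$. If $|L\cap\Lb|>2\theta_{t-2}-\kappa_{q,t}$, then $L=\Lb$ and
conditions (i)--(iii) hold. On the other hand, for every $q$ and every $t\ge4$ there is a
projection $L$ which is not of pseudoregulus type and satisfies
$|L\cap\Lb|=2\theta_{t-2}-\kappa_{q,t}$.
\end{theorem}

\subsection{Subspaces sharing a hyperplane with some $S_{h,c}$}

Let $\psi$ be a non-trivial additive character of $\Fqt$, and let $\chi$ be a non-trivial
multiplicative character. For $\beta\ne0$ and any $\gamma\in\Fqt$, Weil's bounds
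\cite[Chapter II]{Sch} give
\begin{equation}\label{e:weil}
\Bigl|\sum_{x\ne0}\psi(x+\beta/x)\Bigr|\le2q^{t/2},\qquad
\Bigl|\sum_{x\ne0,-\beta}\chi\Bigl(\frac{x+\beta}x\Bigr)\psi(\gamma x)\Bigr|\le2q^{t/2}.
\end{equation}

\begin{lemma}\label{l:kappa}
$\theta-2q^{t/2-1}\le\kappa_{q,t}\le\theta$.
\end{lemma}

\begin{proof}
The average of $\kappa(\beta)$ is $\theta_{t-2}^2/\theta_{t-1}=\theta+q^{t-2}/\theta_{t-1}<\theta+1$,
which gives the upper bound. Choose $\psi$ factoring through $\Tr$. Orthogonality of characters gives
\[
\kappa(\beta)=\theta+\frac1{q^2}\Bigl(q-1+\sum_{\lambda\in\Fq^*}\sum_{x\ne0}\psi(x+\lambda\beta/x)\Bigr),
\]
and the lower bound follows from \eqref{e:weil}.
\end{proof}

Suppose $\dim(U\cap S_{h,c})=t-1$, and put $\sigma=q^h$. Dividing the second coordinate by $c$
preserves $\Lb_0$, so one may assume $c=1$. Then there are $\alpha,\beta\in\Fqt^*$ and
$\varepsilon\in\Fq$ such that
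\begin{equation}\label{e:U}
U=\{(x,(x+s\beta)^\sigma)\mid x\in\Fqt,\ s\in\Fq,\ \Tr(\alpha x)=s\varepsilon\}.
\end{equation}

\begin{proposition}\label{p:count}
Let $U$ be as in \eqref{e:U}.
\begin{enumerate}[(a)]
\item If $\gcd(h,t)=1$, then $|Z|=2\theta_{t-2}-\kappa(\alpha\beta)$.
\item If $\gcd(h,t)=2$, $q\ge8$ and $t\ge8$, then $|Z|<2q^n+\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Each point of $\Lb_0$ is $z^{\sigma-1}$ for a unique $\la z\ra_q$. It arises from a vector with
$s=0$ if and only if $\Tr(\alpha z)=0$. Writing $x=\lambda z$, it arises from a vector with $s=1$ if
and only if
\[
\lambda-\lambda^\sigma=(\beta/z)^\sigma,\qquad\Tr(\alpha\lambda z)=\varepsilon
\]
for some $\lambda\in\Fqt$. The first equation is solvable exactly when $\Tr(\beta/z)=0$, and then its
solutions form a coset of $\Fq$. If $\Tr(\alpha z)\ne0$, one of them satisfies the second equation.
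So $Z$ corresponds to the $\la z\ra_q$ with $\Tr(\alpha z)\Tr(\beta/z)=0$, and (a) follows.

(b) The set $\Lb_2$ of non-zero $(q^2-1)$-th powers has fewer than $q^t/(q^2-1)$ elements, and it
contains all points arising from $s=0$. A point of $Z\setminus\Lb_2$ therefore comes from an $x$
with $\Tr(\alpha x)=\varepsilon$ such that $w=(x+\beta)/x$ lies in $\Lb_0\setminus\Lb_2$. On
$\Fqt^*$ the indicator function of $\Lb_0\setminus\Lb_2$ is
\[
\frac1{q-1}\sum_{\chi^{q-1}=1}\chi-\frac1{q^2-1}\sum_{\chi^{q^2-1}=1}\chi .
\]
Sum it at $w$ over all $x\ne0,-\beta$ with $\Tr(\alpha x)=\varepsilon$. The trivial character
contributes at most $q^t/(q^2-1)$. Expanding the trace condition in additive characters,
\eqref{e:weil} bounds each of the other character sums by $2q^{t/2}$. Hence
\[
|Z|<\frac{2q^t}{q^2-1}+4q^{t/2}\le2q^{t-2}+7q^{t-4}<2q^n+\theta.\qedhere
\]
\end{proof}

\subsection{The irreducible case}

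Let $T\subset(\K^*)^t$ be the torus $Y_0\cdots Y_{t-1}=1$. Its coordinate ring is the unique
factorization domain $R=\K[Y_0^{\pm1},\ldots,Y_n^{\pm1}]$. Let $\varphi$ be the automorphism of $R$
which raises the constants to the $q$-th power and maps $Y_j$ to $Y_{j+1}$, indices modulo $t$.
For $G\in R$ and $y\in\Lb_0$ one has $G^\varphi[y]=G[y]^q$.

Regard $\Delta=\Delta_U$ as an element of $R$. Then $\Delta^\varphi=\pm\Delta$. Eliminating
$Y_{t-1}$, the element
\[
Q=Y_0\cdots Y_n\,\Delta
\]
is a polynomial in $Y_0,\ldots,Y_n$ of degree at most two in each variable, and
$Z=\{y\in\Lb_0\mid Q[y]=0\}$.

For $0\ne G\in R$, let $w_j(G)$ be the difference between the largest and the smallest value of
$e_j-e_{j+1}$ over the monomials $Y_0^{e_0}\cdots Y_{t-1}^{e_{t-1}}$ of $G$. These widths are
additive on products and are permuted cyclically by $\varphi$. They all vanish only if $G$ is a
unit. Also, $w_j(\Delta)\le2$ if $\Delta\ne0$ in $R$.

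The next proof adapts the tangent line argument of St\"ohr and Voloch \cite{SV} to a plane cubic
whose coefficients are $q$-th powers in a function field. It uses Bernstein's bound \cite{Be},
which holds in any characteristic \cite{Mo}. Counted with multiplicities, the isolated common zeros
in $(\K^*)^2$ of two Laurent polynomials number at most
$\mathrm{area}(\Pi+\Pi')-\mathrm{area}(\Pi)-\mathrm{area}(\Pi')$, where $\Pi,\Pi'$ are convex
polygons containing their supports. This mixed area is additive in $\Pi$.

\begin{proposition}\label{p:tangent}
Let $q\ge8$. If $\Delta$ is irreducible in $R$ and $w_j(\Delta)=2$ for all $j$, then
$|Z|\le\frac32(q+2)\theta+1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a plane cubic.} Write
\[
\Delta=A+BY_n+CY_{n+1}+DY_nY_{n+1},\qquad A=A_0+A_1Y_0,\ \ldots,\ D=D_0+D_1Y_0,
\]
where $A_0,\ldots,D_1$ have degree at most one in each of $Y_1,\ldots,Y_{n-1}$. Put
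$\rho=Y_1\cdots Y_{n-1}$, and use $X=Y_0\cdots Y_n=Y_{n+1}^{-1}$ as a coordinate on $T$ in place
of $Y_n$. Then $\rho Y_0X\Delta=F(Y_0,X,1)$, where
\begin{gather*}
F(Y,X,V)=c_1X^2V+c_2YX^2+c_3XV^2+c_4YXV+c_5Y^2X+c_6YV^2+c_7Y^2V,\\
(c_1,\ldots,c_7)=(B_0,\ B_1,\ D_0,\ \rho A_0+D_1,\ \rho A_1,\ \rho C_0,\ \rho C_1).
\end{gather*}
In each variable $c_1,c_2,c_3$ have degree at most one, and the other $c_i$ have degree at most two.
From $w_n(\Delta)=w_{n+1}(\Delta)=2$ it follows that
\begin{equation}\label{e:pairs}
\mbox{none of the pairs $(c_1,c_2)$, $(c_6,c_7)$, $(c_2,c_5)$ is $(0,0)$.}
\end{equation}
In particular, by Gauss's lemma, $F(Y_0,X,1)$ is an irreducible quadratic in $X$ over
$\K(Y_0,\ldots,Y_{n-1})$.

Let $\gamma_i=c_i[y]\in\K[y^q]$. Then $\deg\gamma_i\le2\theta$, and $\gamma_i=0$ only if $c_i=0$.
Let $\bar F$ be the cubic form with coefficients $\gamma_i$, and put
\[
f(y,x)=\bar F(y,x,1)=B[y]x^2+(y^\theta A[y]+D[y])x+y^\theta C[y].
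\]
The exponents $(i,j)$ of the monomials $y^ix^j$ of $f$ lie in the hexagon $\Pi$ given by
\[
0\le i\le2\theta,\qquad0\le j\le2,\qquad\theta\le i+\theta j\le3\theta.
\]
Up to translation, $\Pi$ is the sum of three segments, with edge vectors $(\theta,0)$, $(0,1)$ and
$(-\theta,1)$.

\emph{Step 2: counting.} Let $g$ be the product of the distinct non-monomial irreducible factors of
$f$, multiplied by a monomial so that its support lies in $\Pi$. Put
\[
\phi_1=1-yx^q,\qquad\phi_2=y^{q\theta}-x^{q+1},\qquad\Omega=\phi_1g_y+\phi_2g_x,
\]
where subscripts of $g$ denote partial derivatives. For $y\in Z$, the point $(y,y^{\theta_n})$ is a
zero of $g$, $\phi_1$ and $\phi_2$. At this point $d\Omega=-x^q\,dg$, so $g$ and $\Omega$ meet there
with multiplicity at least two.

The exponents occurring in $yx\Omega=x\phi_1\cdot yg_y+y\phi_2\cdot xg_x$ satisfy
\[
1\le j\le q+3,\qquad0\le i\le(q+2)\theta+1,\qquad2\theta\le i+\theta j\le(q+4)\theta+1.
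\]
The mixed areas of this polygon with the three segments are at most $(q+2)\theta$, $(q+2)\theta+1$
and $(q+2)\theta+1$. So Bernstein's bound gives $2|Z|\le3(q+2)\theta+2$, provided $\Omega$ vanishes
on no component of the curve $g=0$ in $(\K^*)^2$.

\emph{Step 3: a common component gives a line on the cubic.} Suppose that $\Omega$ vanishes on such
a component, with function field $E=\K(y,x)$. Since $g$ is squarefree, $(g_y,g_x)\ne(0,0)$ in $E$.
Comparing $\Omega=0$ with $g_y\,dy+g_x\,dx=0$ gives
\begin{equation}\label{e:diff}
\phi_1\,dx=\phi_2\,dy.
\end{equation}
Here $\phi_1\ne0$ in $E$, because $1-yx^q$ is irreducible and does not divide $f$. As $dx$ and $dy$
are not both zero, $dy\ne0$. Thus $y$ is transcendental over $\K$, it has degree $q$ over the
subfield $E^q$ of $q$-th powers, and $[E:\K(y)]\le2$.

Consider the points $M=(y,x,1)$ and $M'=(1,y^{q\theta},x^q)$ of $\PG(2,E)$. They are distinct since
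$\phi_1\ne0$. Both lie on $\bar F=0$. For $M'$, raise the equation
$\Delta(y,\ldots,y^{q^{n-1}},xy^{-\theta},x^{-1})=0$ to the $q$-th power and use
$\Delta^\varphi=\pm\Delta$. This gives
\[
\Delta(x^{-q},y^q,\ldots,y^{q^n},x^qy^{-q\theta})=0,
\]
which says that $\bar F(M')=0$.

For a form $H$ over $E^q$ let $\partial H=H_Y+y^{q\theta}H_X+x^qH_V$ be its polar with respect to
$M'$. It is again defined over $E^q$. If $H(M)=0$, then differentiation, \eqref{e:diff} and Euler's
formula give
\[
\partial H(M)=\phi_1H_Y(M)+\phi_2H_X(M)=0.
\]
Take for $H$ an irreducible factor of $\bar F$ over $E^q$ vanishing at $M$. The point $M$ has degree
at least $q>6$ over $E^q$. By B\'ezout's theorem $H$ and $\partial H$ cannot be coprime, so
$\partial H=0$.

On the other hand $\partial\bar F\ne0$. Indeed, the coefficients of $V^2$, $X^2$ and $Y^2$ in
$\partial\bar F$ are
\[
y^{q\theta}\gamma_3+\gamma_6,\qquad x^q\gamma_1+\gamma_2,\qquad y^{q\theta}\gamma_5+x^q\gamma_7.
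\]
Suppose they all vanish. Comparing degrees in the first gives $\gamma_6=0$, so $\gamma_7\ne0$ by
\eqref{e:pairs}. The other two give $\gamma_2\gamma_7=y^{q\theta}\gamma_1\gamma_5$. Comparing degrees
again yields $\gamma_2=0$ and then $\gamma_1=0$, against \eqref{e:pairs}.

Hence $\deg H\le2$. If $H$ is linear, then $H(M')=\partial H=0$. If $\bar F=H\Lambda$ with $\Lambda$
linear, then $0\ne\partial\bar F=\Lambda(M')H$, so again $H(M')=0$. In both cases
$H(M)=\partial H(M)=H(M')=0$, so $H$ vanishes on the line $MM'$. Thus $\bar F$ is divisible over $E$ by
\[
\lambda_1Y+\lambda_2X+\lambda_3V,\qquad
(\lambda_1,\lambda_2,\lambda_3)=(-\phi_2,\ \phi_1,\ y^{\theta_n}-x).
\]

\emph{Step 4: the contradiction.} It is already known that $\lambda_2\ne0$. Also $\lambda_3\ne0$,
since $f(y,y^{\theta_n})=y^\theta Q[y]\ne0$ by Lemma \ref{l:sub}.

Suppose $\lambda_1=0$, that is, $x^{q+1}=y^{q\theta}$. At a zero of $y$ the valuation of $y$ is one
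or two, so $q+1$ divides $2\theta$. Hence $n$ is even, and $x=cy^{q+q^3+\cdots+q^{n-1}}$ with
$c\in\K^*$. The polynomial $F(Y_0,cY_1Y_3\cdots Y_{n-1},1)$ has degree at most three in each variable,
so it is zero by Lemma \ref{l:sub}. This contradicts the irreducibility noted in Step 1.

So $\lambda_1\lambda_2\lambda_3\ne0$. As $\bar F$ vanishes at the three coordinate points,
\[
\bar F=(\lambda_1Y+\lambda_2X+\lambda_3V)(\mu_1XV+\mu_2YV+\mu_3YX).
\]
Thus $\gamma_1=\lambda_2\mu_1$, $\gamma_2=\lambda_2\mu_3$, $\gamma_5=\lambda_1\mu_3$,
$\gamma_6=\lambda_3\mu_2$ and $\gamma_7=\lambda_1\mu_2$. By \eqref{e:pairs}, $\mu_2\mu_3\ne0$, so
$c_2c_5c_7\ne0$. Multiplying the two factors by $\lambda_1\mu_2\mu_3$ and $\lambda_1\lambda_2\mu_3$,
respectively, shows that
\[
c_2c_5c_7F=(c_5c_7Y+c_2c_7X+c_5c_6V)(c_1c_5XV+c_2c_7YV+c_2c_5YX)
\]
holds after the substitution $Y_j=y^{q^j}$. All coefficients on both sides have degree at most $7<q$
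in each $Y_j$. By Lemma \ref{l:sub} the identity holds before the substitution. This contradicts
irreducibility once more.
\end{proof}

\subsection{The reducible case}

A form will be said to \emph{split} on a subspace if its restriction is a non-zero product of linear
forms. The next proof glues together the linear factors of several restrictions. A similar device
occurs in the reconstruction of arithmetic circuits of depth three \cite{Sh}.

\begin{lemma}\label{l:split}
Let $t\ge5$, and let $\Psi\in\K[x_1,\ldots,x_t]$ be an irreducible form of degree $d$, where
$2\le d\le t/2$. Suppose that $\Psi$ splits on every hyperplane $x_i=0$. Then $t=2d$ and
\[
\Psi=z_1\cdots z_d+z_{d+1}\cdots z_{2d}
\]
for independent linear forms $z_i$. Moreover, $\Psi$ splits on no hyperplane other than the $z_i=0$.
\end{lemma}

\begin{proof}
For a proper subset $I$ of $\{1,\ldots,t\}$, let $\Psi_I$ be obtained by setting $x_i=0$ for
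$i\notin I$. It is zero or a product of linear forms. Choose $I$ maximal such that $\Psi_I$ is
non-zero and has at least $|I|$ pairwise non-proportional linear factors. Such sets exist: if $I$ is
minimal with $\Psi_I\ne0$, then $\prod_{i\in I}x_i$ divides $\Psi_I$. Clearly $|I|\le d\le t-3$.

For $j\notin I$, by maximality $\Psi_{I\cup\{j\}}$ has at most $|I|$ non-proportional factors. So it
has exactly $|I|$ of them, and they restrict bijectively to those of $\Psi_I$. Write
\[
\Psi_I=\prod_s\lambda_s^{m_s},\qquad
\Psi_{I\cup\{j\}}=\prod_s(\lambda_s+c_{sj}x_j)^{m_s},\qquad
\tilde\lambda_s=\lambda_s+\sum_{j\notin I}c_{sj}x_j.
\]
Let $i\notin I$. A linear factor of $\Psi$ modulo $x_i$, suitably scaled, restricts to some
$\lambda_s$ on $I$. It then restricts to $\lambda_s+c_{sj}x_j$ on $I\cup\{j\}$ for every
$j\notin I\cup\{i\}$, so it equals $\tilde\lambda_s$ modulo $x_i$. Consequently the non-zero form
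$\Psi-\prod_s\tilde\lambda_s^{m_s}$ is divisible by $\prod_{i\notin I}x_i$.

This forces $t-|I|\le d$. Hence $t=2d$, $|I|=d$, and $\Psi$ has the stated shape. If the $z_i$ were
dependent, some $x_j$ would lie outside their span, and $\Psi$ would remain irreducible on $x_j=0$.

Now $d\ge3$. A hyperplane on which $\Psi$ splits contains a subspace of codimension two on which
$\Psi$ vanishes. If no $z_i$ vanished on that subspace, unique factorization would give $d$
independent linear relations on it, which is impossible. So it has equations $z_i=z_j=0$ with
$i\le d<j$. On a hyperplane $z_i=cz_j$ with $c\ne0$, the form $\Psi$ is $z_j$ times an irreducible
binomial of degree $d-1\ge2$, so it does not split.
\end{proof}

An irreducible $G\in R$ will be called \emph{invariant} if $G^\varphi$ is a unit multiple of $G$.

\begin{proposition}\label{p:two}
Let $t\ge5$. Assume that $a,b\ne0$ and that no $a_i$ is proportional to any $b_j$. If $\Delta$ is
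divisible in $R$ by two non-associated invariant irreducible elements, then
$\dim(U\cap S_{h,c})\ge t-1$ for some $h,c$ with $\gcd(h,t)\le2$.
\end{proposition}

\begin{proof}
Let $G$ be one of the two elements, and let $\mathcal X\subset T$ be the hypersurface $G=0$. It has
dimension $t-2$. For $(y_0,\ldots,y_{t-1})\in\mathcal X$, the linear system
\[
b_j(u)=y_ja_j(u),\qquad j=0,\ldots,t-1,
\]
has non-zero solutions $u\in\K^t$. Over the open subset of $\mathcal X$ where its rank is maximal,
the pairs $((y_j),\la u\ra)$ form a projective bundle $\mathcal B$, which is irreducible. Since $G$
is invariant, $\mathcal B$ is mapped onto itself by
$((y_j),\la u\ra)\mapsto((y_{j-1}^q),\la u^q\ra)$.

If one $a_j$ vanished on $\mathcal B$, then all $a_j$ and all $b_j$ would. This is impossible, since
they span all linear forms. So $y_j=b_j(u)/a_j(u)$ for all $j$ on a dense open subset of
$\mathcal B$. Let $\mathcal Y$ be the closure of the image of $\mathcal B$ in $\PG(t-1,\K)$. It is
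irreducible, defined over $\Fq$, and contained in $\Phi=0$. Furthermore,
\begin{equation}\label{e:dom}
\la u\ra\mapsto\bigl(b_j(u)/a_j(u)\bigr)_j\quad\mbox{maps $\mathcal Y$ dominantly to $\mathcal X$.}
\end{equation}
The assumptions imply $\Phi\ne0$. Hence $\mathcal Y$ has dimension $t-2$, and it is defined by an
absolutely irreducible factor of $\Phi$ with coefficients in $\Fq$.

By \eqref{e:dom}, the two invariant elements give different factors of $\Phi$. Choose $G$ so that its
factor $\Psi$ has degree $d\le t/2$. On $a_i=0$ the form $\Psi$ divides the non-zero product
$b_0\cdots b_{t-1}$, so it splits there. Likewise it splits on every $b_j=0$.

Suppose $d\ge2$. Apply Lemma \ref{l:split} with coordinates chosen among the $a_j$ and $b_j$. It
shows that $t\ge6$, and that these forms fall into exactly $t$ proportionality classes. The classes
make up two disjoint orbits of a cyclic group of order $t$, so both orbits have length $t/2$. Then
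$b_{j+t/2}/a_{j+t/2}$ is a constant multiple of $b_j/a_j$. By \eqref{e:dom}, $t-2\le t/2$, a
contradiction.

So $\mathcal Y$ is a hyperplane defined over $\Fq$. On it $b_0\cdots b_{t-1}=a_0\cdots a_{t-1}\ne0$.
As in Theorem \ref{t:rank}, $b=ca_h$ on $\mathcal Y$, with $N(c)=1$. Thus a hyperplane of $U$ lies in
$S_{h,c}$. Finally, the product of the $b_j/a_j$ over any residue class modulo $\gcd(h,t)$ is
constant on $\mathcal Y$. By \eqref{e:dom}, $t-2\le t-\gcd(h,t)$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{t:structure}]
Since $Z\ne\emptyset$, both $a$ and $b$ are non-zero. If some $a_i$ is proportional to some $b_j$,
then $b=ca_h$, and $N(c)=1$ because $Z\ne\emptyset$. So $U=S_{h,c}$, and \eqref{e:large} forces
$\gcd(h,t)=1$. Assume from now on that there is no such proportionality. Then $Q\ne0$, for otherwise
$Z=\Lb_0$ and Theorem \ref{t:rank} would give $b=ca_h$.

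Let $Q'$ be a divisor of $Q$ of degree at most one in $Y_n$. Then $Q'[y]$ is non-zero by
Lemma \ref{l:sub}, and has degree at most
\[
q^n+2\theta=(q+1)\theta+1<|Z|.
\]
So $Q'$ does not vanish on all of $Z$. It follows that $Q$ has degree two in $Y_n$, that it is not
divisible by $Y_n$, and that every irreducible factor $G$ involving $Y_n$ is simple. Such a $G$ is
also invariant. Otherwise $G^\varphi$ would divide $Q/G$ in $R$ and vanish at every zero of $G$ in
$\Lb_0$, so that $Q/G$ would vanish on $Z$.

Suppose that such a $G$ has degree two in $Y_n$. Then $w_n(G)=2$, and by invariance $w_j(G)=2$ for
all $j$. Hence $\Delta/G$ is a unit of $R$, and Proposition \ref{p:tangent} contradicts
\eqref{e:large}. So there are two distinct invariant factors, and Proposition \ref{p:two} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
By Lemma \ref{l:kappa} and $q\ge8$,
\[
|Z|>2\theta_{t-2}-\kappa_{q,t}\ge2q^n+\theta=(2q-1)\theta+2>\tfrac32(q+2)\theta+1.
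\]
Theorem \ref{t:structure} gives $\dim(U\cap S_{h,c})\ge t-1$ with $\gcd(h,t)\le2$. If
$\gcd(h,t)=2$, then $t$ is even, so $t\ge8$. Thus Proposition \ref{p:count} excludes
$\dim(U\cap S_{h,c})=t-1$. Hence $U=S_{h,c}$. As $|Z|>\theta_{t-2}$, one has $\gcd(h,t)=1$ and
$L=\Lb$. Conditions (i)--(iii) follow from Theorem \ref{t:main}.

For the second assertion, choose $\beta$ with $\kappa(\beta)=\kappa_{q,t}$, and let
\[
U=\{(x,x^q+\beta^q\Tr(x))\mid x\in\Fqt\}.
\]
This is \eqref{e:U} with $h=\alpha=\varepsilon=1$, so $|Z|=2\theta_{t-2}-\kappa_{q,t}$. The forms
$a_0,\ldots,a_{t-1}$ are independent, and $b_j=a_{j+1}+\beta^{q^{j+1}}\omega$, where
$\omega=a_0+\cdots+a_{t-1}$.

Let $\gcd(\nu,t)=1$. The four forms $a_0,b_0,a_\nu,b_\nu$ are independent. For $\nu=1$ they span the
same space as $a_0,a_1,a_2,\omega$, which are independent since $t\ge4$. The case $\nu=-1$ is
conjugate to this one. In any other case $t\ge5$, and $a_0,a_1,a_\nu,a_{\nu+1},\omega$ are
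independent. So $\dim(\Gamma\cap\Gamma^\hs)=t-5$ for every generator $\hs$ of $\mathcal G$. By
Theorem \ref{t:main}, $L$ is not of pseudoregulus type.
\end{proof}

\end{document}
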